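\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\les}{\lesssim}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{High-dimensional Laplace asymptotics by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Laplace-type integral
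$$
I(\la)=\left(\frac{\la}{2\pi}\right)^{d/2}\int_{\br^d}g(x)e^{-\la f(x)}\dd x
$$
when the dimension $d$ may grow with $\la$. Using a sequence of nonlinear changes of variables, Katsevich and Katsevich recently showed that the formal cumulant expansion of $\log I(\la)$, truncated at order $L$, is accurate when $d^{L+1}/\la^L$ is small. We give a short, elementary proof of their theorem. The derivative in $\la$ of the log-integral is an expectation. We expand this expectation in powers of $d/\la$ by iterating one integration by parts identity, and then integrate in $\la$. The result is
$$
\log I(\la)=\sum_{k=1}^{L-1}b_k(f,g)\la^{-k}+\CO(d^{L+1}/\la^L),\qquad b_k(f,g)=\CO(d^{k+1}).
$$
The same argument removes the logarithmic factors that the original bound carries in low dimension, and it allows the derivatives of $\log g$ to be of size $d$.
\end{abstract}

\section{Introduction}

Integrals of Laplace type,
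\begin{equation}\label{lap}
I(\la):=\left(\frac{\la}{2\pi}\right)^{d/2}\int_{\br^d}g(x)e^{-\la f(x)}\dd x,
\end{equation}
represent marginal likelihoods in statistics and partition functions in physics. For fixed $d$, their expansion in powers of $1/\la$ is classical~\cite{wong}. In many applications, however, $d$ is also large, and one needs to know how the remainder depends on it.

Anya Katsevich~\cite{K24} justified the expansion of $I(\la)$ itself for $d^2\ll\la$, and showed that this restriction is necessary. The measure proportional to $e^{-\la f}$ concentrates in the much wider range $d\ll\la$. Alexander and Anya Katsevich~\cite{KK} came arbitrarily close to this threshold by expanding the logarithm instead. Under local bounds on the operator norms of derivatives and a weak growth condition, they proved for every $L\ge1$ that
\begin{equation}\label{intro}
\log I(\la)=\sum_{k=1}^{L-1}b_k(f,g)\la^{-k}+\CO\left(\frac{(R^2d)^{L+1}}{\la^L}\right),\qquad b_k(f,g)=\CO(d^{k+1}).
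\end{equation}
Here the $b_k$ are the coefficients of the formal cumulant expansion. The parameter $R$ can be taken constant if $d\gtrsim\log\la$, and is of order $\log\la$ if $d$ is bounded. Their proof, the only one we know of, makes the exponent nearly quadratic through $L$ successive polynomial changes of variables.

\emph{This paper proves~\eqref{intro} by integration by parts, with no nonlinear change of variables.} We use two facts. First, the logarithmic derivative of a Laplace integral in $\la$ is an expectation, so the logarithm never has to be expanded. Second, when this expectation is computed by parts, the dimension enters only through $\la^{-1}\Delta$, which is $d/\la$ times an average of second derivatives.

\paragraph{Significance.}
The main gain is simplicity: the central step is a short induction (Lemma~\ref{lma:exp}), and all tools come from calculus and elementary probability. We also obtain two improvements at no cost. The factor $R^{2L+2}$ disappears from~\eqref{intro}, which leaves a remainder of optimal order in every dimension. In addition, the bounds on $\log g$ may be $d$ times larger than in~\cite{KK}.

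\subsection{Connection to Schwinger--Dyson equations}
Our recursion~\eqref{stein} is an instance of Stein's identity~\cite{stein}, known in physics as a Schwinger--Dyson equation. That such a recursion generates the Laplace expansion as a formal power series is well known; see Gwilliam and Johnson-Freyd~\cite{GJF}. Combining it with a priori bounds to expand expectations, and then recovering the partition function by interpolation, is a standard strategy for random matrices~\cite{APS,BG}. Recovering a normalizing constant from its logarithmic derivative is called thermodynamic integration~\cite{GM}. Our contribution is to observe that, for a suitable polynomial model of the integrand, the recursion closes in operator norm with constants independent of $d$, and that this is enough to prove~\eqref{intro}.

\subsection{Related work}
Shun and McCullagh~\cite{SM} proposed, on formal grounds, exponentiating the correction terms of the Laplace approximation in high dimension. Tang and Reid~\cite{TR} bounded the error of the leading-order approximation for growing $d$. Semiclassical expansions that are uniform in the dimension were developed for lattice-type models, under hypotheses of a different kind, by Helffer and Sj\"ostrand~\cite{HS} and Sj\"ostrand~\cite{Sj}. From~\cite{KK} we take the setting, the splitting of the integral at radius $R\sqrt{d/\la}$, and the idea of identifying the coefficients at fixed $d$. No result of these papers is used in the proof.

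\subsection*{Organization}
Sections~\ref{sec:notation} and~\ref{sec:main} fix the notation and state the theorem. Section~\ref{sec:outline} reduces the theorem to three lemmas, which are proved in Sections~\ref{sec:model},~\ref{sec:cum} and~\ref{sec:compare}. Section~\ref{sec:examples} compares the result with~\cite{KK} and gives two examples.

\section{Notation and conventions}\label{sec:notation}
Throughout, $L\ge1$ is a fixed integer, $Z\sim\mathcal N(0,I_d)$, and
$$
\e=d/\la,\qquad \eta=d\e^L=d^{L+1}/\la^L .
$$
A \emph{form} of degree $m$ is a homogeneous polynomial $u$ of degree $m$ on $\br^d$. Its norm is $\|u\|_\op=\max_{\|x\|=1}|u(x)|$, so that $|u(x)|\le\|u\|_\op\|x\|^m$. The operator norm of a symmetric tensor $A$ of order $m$ is the norm of the form $A[x^{\otimes m}]$.

The constants $C,C'$ and those implied by $\les$ and $\CO$ depend only on $L$ and on the numbers $c_f,c_g$ in Assumption~\ref{ass}. Any further dependence is shown by a subscript. In particular, they never depend on $d,\la,R,r_0$ or $\kappa$. Empty sums are zero.

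\section{Statement of result}\label{sec:main}
We impose the following conditions on the measurable functions $f$ and $g$ in~\eqref{lap}.

\begin{assumption}\label{ass}
There are constants $c_f,c_g,r_0>0$ and $0<\kappa\le1/e$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item For $\|x\|\le r_0$,
$$
f(x)=\frac12\|x\|^2+\sum_{k=3}^{2L+1}\frac1{k!}\nabla^kf(0)[x^{\otimes k}]+\mathcal R_f(x),
$$
where $\|\nabla^kf(0)\|_\op\le c_f$ for $3\le k\le 2L+1$, and $|\mathcal R_f(x)|\le c_f\|x\|^{2L+2}$.
\item For $\|x\|\le r_0$, we have $g(x)>0$ and
$$
\log g(x)=\sum_{k=1}^{2L-1}\frac1{k!}\nabla^k(\log g)(0)[x^{\otimes k}]+\mathcal R_g(x),
$$
where $\|\nabla^k(\log g)(0)\|_\op\le c_gd$ for $1\le k\le 2L-1$, and $|\mathcal R_g(x)|\le c_gd\|x\|^{2L}$.
\item For all $x\in\br^d$,
\begin{equation}\label{growth}
|g(x)|e^{-\la f(x)}\le\exp\left(c_gd-\la\kappa\min\left\{\|x\|^2/2,\ \sqrt\e\|x\|,\ d^{-1/(2L)}\log(1+\|x\|)\right\}\right).
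\end{equation}
\end{enumerate}
\end{assumption}

This is Assumption 3.1 of~\cite{KK}, weakened by writing $c_gd$ in place of $c_g$.

To define the coefficients, recall that the joint cumulants $\cum_\alpha(Y)$ of a random vector $Y=(Y_1,\dots,Y_M)$ with finite moments are given by the identity of formal power series
\begin{equation}\label{cumdef}
\log\sum_{\alpha}\E[Y^\alpha]\frac{s^\alpha}{\alpha!}=\sum_{\alpha\ne0}\cum_\alpha(Y)\frac{s^\alpha}{\alpha!},
\end{equation}
where $\alpha$ runs over multi-indices; see~\cite{mcc}. For $1\le i\le 2L-1$ and $1\le k\le L-1$, set
\begin{align}
p_i(z)&=\nabla^i(\log g)(0)[z^{\otimes i}]-\frac{\nabla^{i+2}f(0)[z^{\otimes (i+2)}]}{(i+1)(i+2)},\notag\\
b_k(f,g)&=\sum_{\alpha_1+2\alpha_2+\dots+2k\alpha_{2k}=2k}\frac{\cum_\alpha\big(p_1(Z),\dots,p_{2k}(Z)\big)}{\prod_{i=1}^{2k}\alpha_i!\,(i!)^{\alpha_i}}.\label{bk}
\end{align}
These are the coefficients of~\cite[Lemma 4.3]{KK}. By inspection, $b_k(f,g)$ involves only $\nabla^\ell f(0)$ for $3\le\ell\le2k+2$ and $\nabla^\ell(\log g)(0)$ for $1\le\ell\le2k$. It has no explicit dependence on $d$ or $\la$.

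\begin{theorem}\label{thm}
Let $L,d\ge1$ and let $f,g$ satisfy Assumption~\ref{ass}. There are $c^-,c^+>0$, depending only on $L,c_f,c_g$, such that the following holds. If, for some $R$,
\begin{equation}\label{Rcond}
R\ge c^-\max\left(1,\frac1\kappa\Big[\log R+\frac{\log\la}{d}\Big]\right),\qquad\frac{(R^2d)^{L+1}}{\la^L}\le c^+,\qquad R\sqrt{d/\la}\le r_0,
\end{equation}
then $I(\la)>0$ and
\begin{equation}\label{main}
\bigg|\log I(\la)-\sum_{k=1}^{L-1}b_k(f,g)\la^{-k}\bigg|\les\frac{d^{L+1}}{\la^L}.
\end{equation}
Moreover, $|b_k(f,g)|\les d^{k+1}$ for $1\le k\le L-1$.
\end{theorem}

Theorem~\ref{thm} contains the main theorem of~\cite{KK} (Theorem 3.2 there). That theorem also assumes $d\ge2L$, has an extra term $\sqrt{\log(1/\kappa)}$ inside the square brackets in~\eqref{Rcond}, and has the larger quantity $(R^2d)^{L+1}/\la^L$ on the right of~\eqref{main}.

\section{Proof outline}\label{sec:outline}

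\subsection{Key steps}
\textbf{Step 1: a polynomial model.} We replace $f$ and $\log g$ by their Taylor polynomials, and add $K\|x\|^{2L+2}$ to the former. The added term is of the same size as the Taylor remainder. It makes the model integrand decay on all of $\br^d$, so we can integrate by parts without cutoffs or boundary terms.

\smallskip\noindent
\textbf{Step 2: expanding expectations.} Integration by parts expresses the expectation of a form through two kinds of terms: those with an extra factor $\e$, and those of higher degree. Forms of high degree have small expectation. Finitely many iterations therefore give an expansion in $\e$ with bounded coefficients.

\smallskip\noindent
\textbf{Step 3: integrating in $\la$.} Step 2 gives the $\la$-derivative of the logarithm of the model integral up to $\CO((d/\la)^{L+1})$. Integrating from $\la$ to $\infty$ turns this error into $\CO(d^{L+1}/\la^L)$.

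\subsection{Roadmap}
\begin{definition}[Model integral]
Let $K=(1+c_f)^{2L}+2c_g$ and
$$
W(x)=\sum_{k=3}^{2L+1}\frac{\nabla^kf(0)[x^{\otimes k}]}{k!}+K\|x\|^{2L+2},\qquad
H(x)=\frac1d\sum_{k=1}^{2L-1}\frac{\nabla^k(\log g)(0)[x^{\otimes k}]}{k!}.
$$
Put $F(x)=\|x\|^2/2+W(x)$. For $\la\ge d$, that is, for $0<\e\le1$, define
$$
w_\la=\left(\frac\la{2\pi}\right)^{d/2}e^{d\,H-\la F},\qquad J(\la)=\int_{\br^d}w_\la\,\dd x,\qquad \av{u}=\frac1{J(\la)}\int_{\br^d}u\,w_\la\,\dd x.
$$
\end{definition}
The homogeneous components of $W$, $H$ and $F$ all have norm $\les1$. Whenever we vary $\la$, the dimension $d$ and these polynomials stay fixed, even if the original $f$ and $g$ depend on $\la$.

\begin{lemma}\label{lma:model}
There are numbers $\beta_k$, independent of $\la$ and with $|\beta_k|\les d^{k+1}$, such that
$$
\bigg|\log J(\la)-\sum_{k=1}^{L-1}\beta_k\la^{-k}\bigg|\les\frac{d^{L+1}}{\la^L}\qquad\text{for all }\la\ge d.
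$$
\end{lemma}

\begin{lemma}\label{lma:cum}
We have $\beta_k=b_k(f,g)$ for $1\le k\le L-1$.
\end{lemma}

\begin{lemma}\label{lma:compare}
If~\eqref{Rcond} holds with $c^+\le1$ and with $c^-$ large enough in terms of $L,c_f,c_g$, then $\la\ge d$ and $|I(\la)/J(\la)-1|\les\eta$.
\end{lemma}

These lemmas imply Theorem~\ref{thm}. Indeed, $\eta\le c^+$ by~\eqref{Rcond}. For small $c^+$, Lemma~\ref{lma:compare} therefore gives $I(\la)>0$ and $|\log I(\la)-\log J(\la)|\les\eta$. Lemmas~\ref{lma:model} and~\ref{lma:cum} then give~\eqref{main} and the bound on $b_k(f,g)$.

\section{Proof of Lemma~\ref{lma:model}}\label{sec:model}
In this section $\la\ge d$ is arbitrary.

\subsection{A priori bounds}
Let $r=\|x\|$ and $\delta=1/(1+c_f)$. For $3\le k\le2L+1$ we have $r^k\le\delta r^2+\delta^{1-2L}r^{2L+2}$, as one sees by treating $r\le\delta$ and $r>\delta$ separately. Since $\sum_{k\ge3}1/k!<1/4$, it follows that $W\ge-r^2/4+2c_gr^{2L+2}$. Also $|H|\le2c_g(1+r^{2L+2})$ and $d\le\la$. Hence
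\begin{equation}\label{confine}
d\,H(x)-\la F(x)\le2c_gd-\la\|x\|^2/4\qquad\text{for all }x\in\br^d.
\end{equation}
This bound justifies each integration by parts and each differentiation under the integral below.

Rescaling $x=tz$ with $t=\la^{-1/2}$ gives
\begin{equation}\label{gauss}
J(\la)=\E\,e^{V(t,Z)},\qquad V(t,z):=d\,H(tz)-t^{-2}W(tz).
\end{equation}
The function $V$ is a polynomial in $(t,z)$ that vanishes at $t=0$. By~\eqref{confine},
\begin{equation}\label{dom}
V(t,z)\le2c_gd+\|z\|^2/4\qquad\text{for }|t|\le d^{-1/2}.
\end{equation}
Dominated convergence now shows that $J(\la)\to1$ as $\la\to\infty$.

\begin{lemma}\label{lma:apriori}
We have $J(\la)\ge e^{-Cd}$, and $\av{\|x\|^m}\les_m\e^{m/2}$ for every $m\ge0$.
\end{lemma}
\begin{proof}
The event $\|Z\|^2\le2d$ has probability at least $1/2$. On it, $\|tZ\|^2\le2\e\le2$, so $|H(tZ)|\les1$ and $t^{-2}|W(tZ)|\les\|Z\|^2\le2d$. The first claim thus follows from~\eqref{gauss}. Next, Jensen's inequality and~\eqref{confine} give
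$$
\av{e^{\|x\|^2/(8\e)}}^d\le\av{e^{\la\|x\|^2/8}}\le\frac{2^de^{2c_gd}}{J(\la)}\le e^{C'd}.
$$
Taking $d$th roots and using $y^m\les_me^{y^2/8}$ with $y=\|x\|/\sqrt\e$ proves the second claim.
\end{proof}

\subsection{Integration by parts}
Let $u$ be a form of degree $m\ge1$. The integral of
$$
\la^{-1}\operatorname{div}(w_\la\nabla u)=w_\la\big(\la^{-1}\Delta u-(x+\nabla W-\e\nabla H)\cdot\nabla u\big)
$$
is zero, and $x\cdot\nabla u=mu$. Therefore
\begin{equation}\label{stein}
m\av{u}=\e\av{d^{-1}\Delta u+\nabla H\cdot\nabla u}-\av{\nabla W\cdot\nabla u}.
\end{equation}
The operations on the right are bounded uniformly in $d$. Namely, if $v$ is a form of degree $k$, then
\begin{equation}\label{norms}
\|d^{-1}\Delta u\|_\op\les_m\|u\|_\op,\qquad\|\nabla v\cdot\nabla u\|_\op\les_{k,m}\|v\|_\op\|u\|_\op.
\end{equation}
To see this, take unit vectors $x,y$. The polynomial $q(s)=u(x+sy)$ has degree at most $m$ and is bounded by $2^m\|u\|_\op$ on $[-1,1]$. All norms on univariate polynomials of degree at most $m$ are equivalent, so $|q'(0)|+|q''(0)|\les_m\|u\|_\op$. Maximizing $q'(0)$ over $y$ bounds $\|\nabla u(x)\|$, and the same bound applies to $v$. Averaging $q''(0)$ over the $d$ coordinate directions $y$ bounds $d^{-1}\Delta u(x)$. This proves~\eqref{norms}.

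\begin{lemma}\label{lma:exp}
Let $m,n\ge0$ be integers and let $u$ be a form of degree $m$. There are numbers $a_0,\dots,a_{n-1}$, independent of $\la$ and with $|a_k|\les_{m,n}\|u\|_\op$, such that
$$
\bigg|\av{u}-\sum_{k=0}^{n-1}a_k\e^k\bigg|\les_{m,n}\|u\|_\op\,\e^n\qquad\text{for all }\la\ge d.
$$
\end{lemma}
\begin{proof}
If $m\ge2n$, then Lemma~\ref{lma:apriori} gives the claim with all $a_k=0$. This covers $n=0$. If $m=0$, then $u$ is constant and the claim is trivial.

For $1\le m<2n$, we use induction on $n$ and, for fixed $n$, downward induction on $m$. By~\eqref{norms}, each of the two polynomials averaged on the right of~\eqref{stein} is a sum of at most $2L$ forms. These forms do not depend on $\la$, and have degree at most $m+2L$ and norm $\les_m\|u\|_\op$. The first average is multiplied by $\e$, so it suffices to expand it using the claim for $n-1$. In the second average every form has degree at least $m+1$, because $W$ has no terms of degree below three. We expand it using the claim for $n$ and these higher degrees.
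\end{proof}

\subsection{Integration in $\la$}
Differentiate the definition of $J$, and apply Lemma~\ref{lma:exp} with $n=L+1$ to the homogeneous components of $F$. This gives, for all $\la>d$,
\begin{equation}\label{deriv}
\frac{\dd}{\dd\la}\log J(\la)=\frac\e2-\av{F}=\sum_{k=0}^{L}a_k\Big(\frac d\la\Big)^k+\CO\Big(\frac{d^{L+1}}{\la^{L+1}}\Big),
\end{equation}
with new coefficients $|a_k|\les1$ that do not depend on $\la$. We know that $\log J(\la)\to0$ as $\la\to\infty$. Hence $a_0=a_1=0$, since otherwise~\eqref{deriv} would make $\log J(\la)$ diverge. Integrating~\eqref{deriv} from $\la$ to $\infty$, we obtain
$$
\log J(\la)=-\sum_{k=1}^{L-1}\frac{a_{k+1}d^{k+1}}{k}\,\la^{-k}+\CO\Big(\frac{d^{L+1}}{\la^L}\Big).
$$
This is Lemma~\ref{lma:model}, with $\beta_k=-a_{k+1}d^{k+1}/k$.\qed

\section{Cumulants and proof of Lemma~\ref{lma:cum}}\label{sec:cum}
Keep $d$ fixed and let $\Phi(t)=\E\,e^{V(t,Z)}$. Every $t$-derivative of $e^V$ is a polynomial times $e^V$. By~\eqref{dom}, $\Phi$ is therefore smooth near $t=0$, and its derivatives can be taken under the expectation. Since $\Phi(0)=1$, the function $\log\Phi$ is smooth near $0$ too. By~\eqref{gauss} and Lemma~\ref{lma:model}, $\beta_k$ is its Taylor coefficient of order $2k$.

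On the other hand,
$$
V(t,z)=\sum_{i=1}^{2L-1}\frac{t^i}{i!}p_i(z)-Kt^{2L}\|z\|^{2L+2}.
$$
So, modulo $t^{2L}$, the Taylor series of $\Phi$ is $\sum_\alpha\E[Y^\alpha]s^\alpha/\alpha!$, where $Y_i=p_i(Z)$ and $s_i=t^i/i!$ for $1\le i\le2L-1$. By~\eqref{cumdef}, the Taylor series of $\log\Phi$ is then $\sum_{\alpha\ne0}\cum_\alpha(Y)s^\alpha/\alpha!$, again modulo $t^{2L}$. The coefficient of $t^{2k}$ in this series is~\eqref{bk}.\qed

\section{Proof of Lemma~\ref{lma:compare}}\label{sec:compare}
Take $c^-\ge3$. Then~\eqref{Rcond} gives $R\ge3$ and $R^{2L+2}d\e^L\le1$. In particular,
\begin{equation}\label{small}
R\sqrt\e\le1,\qquad\sqrt\e\le d^{-1/(2L)},\qquad\la\ge d\ge1,\qquad\kappa R\ge c^-\log R\ge2.
\end{equation}
Let $w=(\la/2\pi)^{d/2}ge^{-\la f}$ and $B=\{\|x\|\le R\sqrt\e\}$. We bound $\int|w-w_\la|$ over $B$ and over its complement.

\paragraph{Inside the ball.}
Since $R\sqrt\e\le r_0$, on $B$ we have $w=w_\la e^{\psi}$, where $\psi=\mathcal R_g-\la\mathcal R_f+\la K\|x\|^{2L+2}$. There,
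$$
|\psi(x)|\les d\|x\|^{2L}+\la\|x\|^{2L+2}\le2R^{2L+2}\eta\le2.
$$
Thus $|e^\psi-1|\les|\psi|$ on $B$, and Lemma~\ref{lma:apriori} yields
\begin{equation}\label{in}
\frac1{J(\la)}\int_B|w-w_\la|\,\dd x\les d\av{\|x\|^{2L}}+\la\av{\|x\|^{2L+2}}\les\eta.
\end{equation}

\paragraph{Outside the ball.}
Write $\|x\|=vR\sqrt\e$ with $v\ge1$. Each of the three entries of the minimum in~\eqref{growth} is at least $R\e\log(1+v)$. For the first two, this follows from $R^2v^2/2\ge Rv\ge R\log(1+v)$. For the third, concavity of the logarithm and~\eqref{small} give
$$
d^{-1/(2L)}\log(1+vR\sqrt\e)\ge d^{-1/(2L)}R\sqrt\e\log(1+v)\ge R\e\log(1+v).
$$
Hence, by~\eqref{growth}, and by~\eqref{confine} with $\kappa\le1/2$,
$$
\max(|w|,w_\la)\le\left(\frac\la{2\pi}\right)^{d/2}e^{2c_gd}(1+v)^{-\kappa Rd}.
$$
The density of $\mathcal N(0,R^2\la^{-1}I_d)$ is at least $(\la/2\pi)^{d/2}(\sqrt eR)^{-d}$ on $B$, so $(\la/2\pi)^{d/2}\operatorname{vol}(B)\le(\sqrt eR)^d$. Also $(1+v)^{-\kappa Rd}\le2^{-(\kappa R-2)d}v^{-2d}$, because $\kappa R\ge2$. In polar coordinates,
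$$
\int_{B^c}v^{-2d}\,\dd x=\operatorname{vol}(B)\,d\int_1^\infty v^{-d-1}\,\dd v=\operatorname{vol}(B).
$$
Combining these facts with $J(\la)\ge e^{-Cd}$ and $R\ge e$, we get
$$
\frac1{J(\la)}\int_{B^c}|w-w_\la|\,\dd x\le2e^{(C+2c_g)d}(4\sqrt eR)^d\,2^{-\kappa Rd}\le R^{C'd}\,2^{-\kappa Rd}.
$$
By~\eqref{Rcond}, $\kappa Rd\ge c^-\log(R^d\la)$. If $c^-\log2\ge\max(C',L)$, the last bound is therefore at most $\la^{-L}\le\eta$. Together with~\eqref{in}, this proves Lemma~\ref{lma:compare} and completes the proof of Theorem~\ref{thm}.\qed

\section{Comparison to the literature and examples}\label{sec:examples}

\subsection{Comparison to the change of variables proof}
The proof in~\cite{KK} constructs $L$ polynomial maps and shows that they are invertible. It then follows the domain of integration through them and expands their log-Jacobians, using a calculus of vector- and matrix-valued tensors. Here, the identity~\eqref{stein} and Lemma~\ref{lma:exp} replace all of these steps. The model integral is a smooth function of $\la^{-1/2}$, so we also do not need to compare cumulants of truncated and untruncated Gaussians. Finally, one pointwise bound replaces three separate tail integrals.

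The maps of~\cite{KK} have a second use: they provide an approximate sampler for the density proportional to $e^{-\la f}$ \cite[Theorem 8.3]{KK}. We construct no such maps and do not reprove that separate result.

\subsection{Example: quartic exponent}
The recursion also computes the coefficients. Take $f(x)=\|x\|^2/2+\|x\|^4/24$, $g\equiv1$ and $L=2$. Applying~\eqref{stein} to $\|x\|^2$ and to $\|x\|^4$ gives
$$
\av{\|x\|^2}=\e-\tfrac16\av{\|x\|^4}+\CO(\e^3),\qquad\av{\|x\|^4}=(1+2/d)\,\e\av{\|x\|^2}+\CO(\e^3).
$$
Hence $\e/2-\av F=(1+2/d)\e^2/24+\CO(\e^3)$, and $b_1=-(d^2+2d)/24$. This agrees with the value in~\cite[Section 9.2]{KK}.

\subsection{Example: sharpness of the remainder}
Take $f(x)=\|x\|^2/2+\|x\|^{2L+2}$ and $g\equiv1$. Assumption~\ref{ass} holds with $c_f=c_g=1$, $\kappa=1/e$ and any $r_0$, and $b_1=\dots=b_{L-1}=0$. We have $I(\la)=\E\,e^{-U}$ for $U=\la^{-L}\|Z\|^{2L+2}$. Since $\E U\ge\eta$ and $\E U^2\les\eta^2$, for small $\eta$ we obtain
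$$
-\log I(\la)\ge1-I(\la)\ge\E U-\tfrac12\E U^2\ge\eta/2 .
$$
The order of the bound~\eqref{main} therefore cannot be improved, for any $L$ and in any dimension.

\end{document}
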